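\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defeq}{\coloneqq}
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{{\mathbf H^2}}
\newcommand{\bfS}{\mathbf S}
\newcommand{\g}{\mathbf g}
\newcommand{\en}{\mathsf e}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hopf}{\mathrm{Hopf}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\d}{\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Main Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
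\newtheorem{remark}[lemma]{Remark}

\title[Almost hyperbolic minimal surfaces in spheres]{An elementary construction of almost hyperbolic minimal surfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ancona, Labourie, Roig-Sanchis and Toulisse that spheres of large dimension contain closed minimal surfaces whose curvature is smoothly close to $-8$. The surfaces come from maximizing one eigenvalue of a Schr\"odinger operator on a finite cover of a triangle orbifold. Residual finiteness replaces strong convergence of representations, and linear elliptic estimates replace the existence, bubbling and rigidity theory of harmonic maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shing-Tung Yau asked whether a closed minimal surface in a round sphere can have negative curvature \cite[Problem 101]{Yau}. Such a surface cannot lie in $\bfS^3$, by Blaine Lawson \cite{Lawson}, and its curvature cannot be constant, by Robert Bryant \cite{Bryant}. Building on the work of Antoine Song \cite{Song}, Michele Ancona, Fran\c cois Labourie, Anna Roig-Sanchis and J\'er\'emy Toulisse \cite{ALRT} answered the question:

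\begin{maincorollary}
Every round sphere of sufficiently large dimension contains a negatively curved closed minimal surface.
\end{maincorollary}

Here, as in \cite{ALRT}, minimal surfaces are immersed and have no branch points. The purpose of this paper is to give a simpler proof of the stronger result from which they deduce it.

\begin{maintheorem}[\cite{ALRT}]
There are closed minimal surfaces $\Sigma_n$ in the unit spheres $\bfS^n$, defined for all large $n$, whose curvatures $\kappa_n$ satisfy
\[
\lim_{n\to\infty}\Vert\kappa_n+8\Vert_{C^\ell}=0\qquad\text{for every integer }\ell\geq0~.
\]
Moreover, $\Sigma_n$ can be taken invariant under a finite group $\Gamma_n$ of isometries of $\bfS^n$, in such a way that the Riemann surface $\Gamma_n\backslash\Sigma_n$ does not depend on $n$.
\end{maintheorem}

The proof in \cite{ALRT} starts from the strongly convergent representations of Larsen Louder and Michael Magee \cite{LM}, which rest on the random matrix theorem of Charles Bordenave and Beno\^it Collins \cite{BC}. It induces them to a triangle group, minimizes the energy of equivariant maps, and concludes with a bubbling analysis and Song's convergence and rigidity theorems. Another source of such representations, again based on strong convergence for free groups, was found in \cite{GKMP}. Riccardo Caniato \cite{Caniato} has since obtained the corollary for all $n\geq4$ by gluing. His surfaces have bounded area and unbounded genus, so they do not give the Main Theorem.

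From \cite{ALRT} we keep the idea, which refines Song's use of the thrice-punctured sphere, that a harmonic map equivariant under a cocompact triangle group is conformal. We use none of the other ingredients just listed. Our tools are residual finiteness, the min-max principle, separation of convex sets in finite dimension, and interior estimates for a linear scalar equation.

Here is the idea. A map $u$ with $|u|=1$ is harmonic into the sphere as soon as it solves $\Delta u+Vu=\mu u$ for some function $V$, and then $|\d u|^2=\mu-V$. Curvature $-8$ corresponds to $|\d u|^2=\frac14$, the bottom of the spectrum of the hyperbolic plane. Take any normal cover of a triangle orbifold with large injectivity radius. It may have eigenvalues below $\frac14$, but they are few compared with its area. We simply skip them: we let $k$ be the index of the next eigenvalue, and maximize the $k$-th eigenvalue of $\Delta+V$ among invariant potentials of mean zero with $|V|\leq1$. Test functions show that the maximum is close to $\frac14$ and that the maximizer is weakly close to $0$. Maximality provides a map $u$ by eigenfunctions, and an integration by parts shows that $|u|$ is exactly $1$.

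Producing harmonic maps from extremal eigenvalues by a separation argument goes back to Nikolai Nadirashvili \cite{Nad}. Ahmad El Soufi and Nazih Moukadem \cite{EM} treat potentials of fixed mean. The closest precedent for Section \ref{sec:extremal} is the optimization over bounded potentials in \cite{NS,GNS} and \cite[Section 2]{KNPP}; see \cite{KKMS,Ros} for the first eigenvalue in the presence of symmetries. The introduction of \cite{Song} also records a suggestion of Mikhail Karpukhin that maximizers of the first eigenvalue might become almost hyperbolic in large genus. What is new here, to our knowledge, is the choice of the index $k$, and the proof that a fixed bound on $V$ then already yields a harmonic map.

\section{Harmonic maps, covers and Schr\"odinger operators}

Functions are real valued, and $\Delta$ is the nonnegative Laplacian of the hyperbolic metric $\g_\hh$.

\subsection{Harmonic maps and minimal surfaces}\label{sec:harmonic}

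Let $u$ be a smooth map from $\hh$ to the unit sphere $\bfS^{N-1}$ of $\R^N$, and let $\en\defeq|\d u|^2$. The map $u$ is \emph{harmonic} if $\Delta u=\en u$. In that case $u_{z\bar z}$ is proportional to $u$, hence orthogonal to $u_z$. So the \emph{Hopf differential}
\[
\Hopf(u)\defeq\langle u_z,u_z\rangle\,\d z^2
\]
is holomorphic, the scalar product being extended bilinearly. If $\Hopf(u)=0$ and $\en>0$, then $u$ is a conformal harmonic immersion, hence a minimal immersion \cite{ES}. Its induced metric and curvature are
\begin{equation}\label{eq:curvature}
u^*\g_{\bfS^{N-1}}=\frac{\en}{2}\,\g_\hh~,\qquad \kappa=\frac{\Delta\log\en-2}{\en}~.
\end{equation}

\subsection{Covers with large injectivity radius}

Let $\Gamma$ be a discrete cocompact subgroup of $\mathrm{PSL}(2,\R)$, possibly with torsion, and let $X\defeq\Gamma\backslash\hh$. By a \emph{function on $X$} we mean a $\Gamma$-invariant function on $\hh$, and its regularity is measured on $\hh$. We write $\fint f$ for its mean over a fundamental domain. This is also its mean over any finite cover of $X$.

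\begin{definition}
A sequence of closed surfaces $X_j=\Lambda_j\backslash\hh$ is \emph{exhausting} if each $\Lambda_j$ is a torsion free normal subgroup of finite index in $\Gamma$, and the injectivity radius of $X_j$ tends to infinity.
\end{definition}

The finite group $G_j\defeq\Gamma/\Lambda_j$ then acts faithfully by isometries on $X_j$, with quotient $X$. Since $\Area(X_j)=|G_j|\Area(X)$, its order tends to infinity.

\begin{lemma}\label{lem:covers}
Exhausting sequences exist. Moreover, for every $R>0$,
\[
m(R)\defeq\sup_{y\in\hh}\#\{\gamma\in\Gamma\mid d(y,\gamma y)\leq2R\}<\infty~.
\]
\end{lemma}

\begin{proof}
Let $D$ be a compact set whose translates cover $\hh$. The set $S$ of elements of $\Gamma$ that move some point of $D$ by at most $2R$ is finite, and $m(R)\leq|S|$ by conjugation. Finitely generated linear groups are residually finite \cite{Malcev}, so some normal subgroup of finite index meets $S$ only in the identity. By normality, its nontrivial elements move every point of $\hh$ by more than $2R$. It is therefore torsion free, and the quotient has injectivity radius at least $R$.
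\end{proof}

\subsection{Schr\"odinger operators}

Let $Y$ be a closed hyperbolic surface and $V\in L^\infty(Y)$. For $f$ in $W^{1,2}(Y)$, let $\Vert f\Vert$ be its $L^2$ norm and
\[
Q_V(f)\defeq\int_Y\big(|\d f|^2+Vf^2\big)~.
\]
The eigenvalues $\lambda_1(Y,V)\leq\lambda_2(Y,V)\leq\cdots$ of $\Delta+V$, repeated according to multiplicity, tend to infinity and satisfy the min-max principle
\begin{equation}\label{eq:minmax}
\lambda_k(Y,V)=\min_{\substack{F\subset W^{1,2}(Y)\\ \dim F=k}}\ \max_{\substack{f\in F\\ \Vert f\Vert=1}}Q_V(f)~.
\end{equation}

We need the standard interior estimates, with constants that do not depend on the dimension of the target.

\begin{lemma}[\sc Interior estimates]\label{lem:elliptic}
Let $B\Subset B'$ be balls in $\hh$, let $P\in L^\infty(B')$, and let $u\in W^{1,2}(B',\R^N)$ be a weak solution of $\Delta u=Pu$.
\begin{enumerate}
\item If $\Vert P\Vert_{L^\infty(B')}\leq M$, then $\Vert u\Vert_{C^{1,1/2}(B)}\leq C\Vert u\Vert_{L^2(B')}$.
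\item If $\ell\geq0$ and $\Vert P\Vert_{C^{\ell,1/2}(B')}\leq M$, then $\Vert u\Vert_{C^{\ell+2,1/2}(B)}\leq C\Vert u\Vert_{L^2(B')}$.
\end{enumerate}
The constants depend only on $B$, $B'$, $M$ and $\ell$, and not on $N$.
\end{lemma}

\begin{proof}
For $N=1$, these are the interior $W^{2,p}$ estimate followed by the Sobolev embedding, and the Schauder estimate \cite[Chapters 6--9]{GT}. In general, apply the scalar case to $\langle u,\xi\rangle$, which solves the same equation, and take the supremum over unit vectors $\xi$ in $\R^N$.
\end{proof}

\section{Maximizing an eigenvalue}

In this section $\Gamma$ is any discrete cocompact subgroup of $\mathrm{PSL}(2,\R)$ and $(X_j)$ is any exhausting sequence. We prove

\begin{theorem}[\sc Almost constant energy density]\label{thm:harmonic}
For $j$ large enough, there are a representation $\rho_j$ of $G_j$ in some $\mathsf O(N_j)$ and a $\rho_j$-equivariant harmonic map $u_j$ from $X_j$ to $\bfS^{N_j-1}$, such that
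\[
\lim_{j\to\infty}|\d u_j|^2=\tfrac14\qquad\text{in }C^\infty(X)~.
\]
\end{theorem}

Let $k_j$ be the smallest integer such that $\lambda_{k_j}(X_j,0)\geq\frac14$, and let
\[
\cV\defeq\Big\{V\in L^\infty(X)\ \Big|\ |V|\leq1,\ \fint V=0\Big\}~.
\]
The theorem rests on two independent propositions.

\begin{proposition}[\sc Upper bound]\label{prop:upper}
There are positive numbers $\epsilon_j\to0$ such that, for all large $j$ and all $V$ in $\cV$,
\[
\lambda_{k_j}(X_j,V)\leq\lambda_1(X_j,V)+\tfrac14+\epsilon_j~.
\]
\end{proposition}

\begin{proposition}[\sc Extremal potentials]\label{prop:extremal}
For each $j$, the function $V\mapsto\lambda_{k_j}(X_j,V)$ attains its maximum $\mu_j$ on $\cV$ at some $V_j$. Furthermore, there are a representation $\rho_j$ of $G_j$ in some $\mathsf O(N_j)$ and a $\rho_j$-equivariant weak solution $u_j:X_j\to\R^{N_j}$ of
\begin{equation}\label{eq:eigen}
\Delta u_j+V_ju_j=\mu_ju_j~,
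\end{equation}
such that the function $w_j\defeq|u_j|^2-1$ on $X$ satisfies
\begin{equation}\label{eq:extremal}
\fint w_j=0~,\qquad \frac12\fint|w_j|\leq\fint V_jw_j~.
\end{equation}
\end{proposition}

We prove them in Sections \ref{sec:upper} and \ref{sec:extremal}, and deduce Theorem \ref{thm:harmonic} in Section \ref{sec:proof}.

\subsection{The upper bound}\label{sec:upper}

Let $r$ be the distance to the center of a ball $B_R$ of radius $R$ in $\hh$. We use the two facts
\[
\Area(B_R)\leq\pi e^R~,\qquad I(R)\defeq\int_{B_R}e^{-r}=2\pi\int_0^Re^{-r}\sinh r\,\d r\xrightarrow[R\to\infty]{}\infty~.
\]
The next lemma is a special case of the limit multiplicity estimates of David DeGeorge and Nolan Wallach \cite{DW}, and we prove it by their method.

\begin{lemma}\label{lem:few}
The ratio $k_j/|G_j|$ tends to $0$.
\end{lemma}

\begin{proof}
Suppose that $\Delta\varphi=s(1-s)\varphi$ on $\hh$, with $0\leq s<\frac12$. The average of $\varphi$ under the rotations about a point $x$ is a smooth radial solution of the same equation, so it is determined by its value at $x$. Hence the mean of $\varphi$ on the circle of radius $r$ about $x$ is $\omega_s(r)\varphi(x)$, where the function $\omega_s$ depends only on $s$. Taking $\varphi=(\operatorname{Im}z)^s$ and $x=i$ in the upper half-plane gives
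\[
\omega_s(r)\geq e^{-sr}\geq e^{-r/2}~.
\]

Now let $R$ be smaller than the injectivity radius of $X_j$, and let $x\in X_j$. Let $\psi$ be equal to $e^{-r/2}$ on the ball of radius $R$ about $x$ and to $0$ elsewhere, so that $\Vert\psi\Vert^2=I(R)$. Let $\varphi_1,\dots,\varphi_{k_j-1}$ be orthonormal eigenfunctions of $\Delta$ on $X_j$ for the eigenvalues in $[0,\frac14)$. In polar coordinates, the above gives $|\int\varphi_a\psi|\geq I(R)|\varphi_a(x)|$. By Bessel's inequality,
\[
I(R)^2\sum_{a<k_j}\varphi_a(x)^2\leq I(R)~.
\]
Integrating in $x$, we get $k_j-1\leq|G_j|\Area(X)/I(R)$. Divide by $|G_j|$, and let $j$ and then $R$ tend to infinity.
\end{proof}

The proof of the proposition combines the IMS localization formula \cite[Section 3.1]{CFKS} with test functions on disjoint balls, as used by Shiu-Yuen Cheng \cite{Cheng}.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $\epsilon>0$. It suffices to prove the inequality with $\epsilon$ in place of $\epsilon_j$, for all $j$ beyond a threshold independent of $V$.

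On $\hh$, the radial function $\max(e^{-r/2}-e^{-R/2},0)$ has Dirichlet integral $\frac14I(R)$ and $L^2$ norm at least $\sqrt{I(R)}-\sqrt\pi$. Let $\chi(r)$ be this function divided by its $L^2$ norm. We fix $R$ so large that the Dirichlet integral $c$ of $\chi(r)$ is less than $\frac14+\epsilon$.

Suppose that the injectivity radius of $X_j$ exceeds $R$, and set $\chi_y(x)\defeq\chi(d(x,y))$ for $x$ and $y$ in $X_j$. Polar coordinates about $x$ give
\[
\int_{X_j}\chi_y(x)^2\,\d y=1~,\quad
\int_{X_j}\chi_y(x)\,\d_x\chi_y\,\d y=0~,\quad
\int_{X_j}|\d_x\chi_y|^2\,\d y=c~,
\]
where the second integral vanishes by rotational symmetry. Let $h$ be an eigenfunction of $\Delta+V$ for $\lambda_1\defeq\lambda_1(X_j,V)$, with $\Vert h\Vert=1$. Expanding $|\d(\chi_yh)|^2$ and using Fubini's theorem, we obtain
\[
\int_{X_j}Q_V(\chi_yh)\,\d y=\lambda_1+c~,\qquad\int_{X_j}\Vert\chi_yh\Vert^2\,\d y=1~.
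\]
So for some $y$, the function $f\defeq\chi_yh$ satisfies
\[
Q_V(f)<\big(\lambda_1+\tfrac14+\epsilon\big)\Vert f\Vert^2~.
\]
In particular $f\neq0$, and $f$ is supported in the closed ball $B$ of radius $R$ about $y$.

For each $g$ in $G_j$, at most $m(R)$ elements $g'$ are such that $g'B$ meets $gB$. Choosing translates of $B$ one at a time, we find at least $|G_j|/m(R)$ pairwise disjoint ones. By Lemma \ref{lem:few}, this number exceeds $k_j$ for $j$ large. The corresponding translates of $f$ have disjoint supports. They have the same Rayleigh quotient as $f$, because $V$ is $G_j$-invariant. We conclude by applying \eqref{eq:minmax} to the span of $k_j$ of them.
\end{proof}

\subsection{Extremal potentials}\label{sec:extremal}

\begin{proof}[Proof of Proposition \ref{prop:extremal}]
We fix $j$, write $Y\defeq X_j$, and drop the index elsewhere. The set $\cV$ is convex and weak-$*$ compact. For a fixed subspace $F$ in \eqref{eq:minmax}, the matrix of $Q_V$ on $F$ is weak-$*$ continuous in $V$. So $\lambda_k(Y,\cdot)$ is an infimum of continuous functions. It is thus upper semicontinuous, and attains its maximum $\mu$ at some $V$ in $\cV$.

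Let $E$ be the $\mu$-eigenspace of $\Delta+V$, and let $\Phi:Y\to\R^N$ be a map whose coordinates form an orthonormal basis of $E$. Since $G$ preserves $E$, the relation $\Phi(gx)=\rho(g)\Phi(x)$ defines a representation $\rho$ of $G$ in $\mathsf O(N)$. For $W$ in $\cV$, consider the symmetric matrix
\[
T_W\defeq\int_Y(W-V)\,\Phi\,\Phi^{\mathsf T}~.
\]
It commutes with $\rho(G)$, because $W-V$ is $G$-invariant.

We claim that no $T_W$ is positive definite. Otherwise there is $a>0$ with $\int(W-V)f_0^2\geq a\Vert f_0\Vert^2$ for all $f_0$ in $E$. Let $\mu+b$ be the smallest eigenvalue of $\Delta+V$ greater than $\mu$. Let $E^+\subset W^{1,2}(Y)$ consist of the functions that are $L^2$-orthogonal to all eigenfunctions of eigenvalue at most $\mu$. Since $|W-V|\leq2$, for $f=f_0+f_1$ in $E\oplus E^+$ and $0<t<1$ we have
\[
Q_{V+t(W-V)}(f)-\mu\Vert f\Vert^2\geq ta\Vert f_0\Vert^2-4t\Vert f_0\Vert\Vert f_1\Vert+(b-2t)\Vert f_1\Vert^2~.
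\]
For $t$ small, the right-hand side is positive whenever $f\neq0$. The space $E\oplus E^+$ has codimension at most $k-1$, so it meets every subspace of dimension $k$ nontrivially. By \eqref{eq:minmax}, $\lambda_k(Y,V+t(W-V))>\mu$. This contradicts maximality and proves the claim.

In the space of symmetric matrices, the convex set $\{T_W\mid W\in\cV\}$ is thus disjoint from the open convex cone of positive definite matrices. A separating hyperplane gives a nonzero symmetric matrix $A$ such that
\[
\tr(AT_W)\leq0\leq\tr(AS)
\]
for all $W$ in $\cV$ and all positive definite $S$. The second inequality says that $A$ is positive semidefinite, so $\tr A>0$. Averaging $A$ under conjugation by $\rho(G)$ changes neither $\tr A$ nor $\tr(AT_W)$. We may therefore assume that $A$ commutes with $\rho(G)$ and, after scaling, that $\tr A=\Area(Y)$.

The map $u\defeq A^{1/2}\Phi$ is $\rho$-equivariant and solves \eqref{eq:eigen}. It satisfies $\int_Y|u|^2=\tr A$ and $\int_Y(W-V)|u|^2=\tr(AT_W)$. As $V$ and $W$ have mean zero, the function $w=|u|^2-1$ satisfies
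\[
\fint w=0~,\qquad\fint Ww\leq\fint Vw\quad\text{for all }W\in\cV~.
\]
Finally, let $\sigma$ be the sign of $w$ and take $W=\frac12(\sigma-\fint\sigma)$, which lies in $\cV$. Then $\fint Ww=\frac12\fint|w|$, and \eqref{eq:extremal} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:harmonic}}\label{sec:proof}

Let $\mu_j$, $V_j$, $u_j$ and $w_j$ be given by Proposition \ref{prop:extremal}. By equivariance, $\en_j\defeq|\d u_j|^2$ is a function on $X$. We take $j$ large enough that Proposition \ref{prop:upper} applies with $\epsilon_j\leq1$.

\smallskip
\noindent\emph{Step 1: $\mu_j$ tends to $\frac14$, and $V_j$ tends weakly to $0$.}
Since $0\in\cV$, the choice of $k_j$ gives $\mu_j\geq\frac14$. The constant test function gives $\lambda_1(X_j,V_j)\leq0$. Proposition \ref{prop:upper} then yields
\[
\tfrac14\leq\mu_j\leq\tfrac14+\epsilon_j~,\qquad\lambda_1(X_j,V_j)\geq-\epsilon_j~.
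\]
Let $\eta\in C^1(X)$ satisfy $|\eta|\leq1$ and $|\d\eta|\leq1$. Testing the last inequality on $h=1+t\eta$, with $t=\pm\sqrt{\epsilon_j}$, we get
\[
-4\epsilon_j\leq\fint\big(|\d h|^2+V_jh^2\big)\leq2\epsilon_j+2t\fint V_j\eta~.
\]
Using both signs and homogeneity,
\begin{equation}\label{eq:weak}
\Big|\fint V_j\eta\Big|\leq3\sqrt{\epsilon_j}\,\Vert\eta\Vert_{C^1}\qquad\text{for all }\eta\in C^1(X)~.
\end{equation}

\smallskip
\noindent\emph{Step 2: $w_j$ tends to $0$ and $\en_j$ tends to $\frac14$, uniformly.}
Lift $u_j$ to $\hh$. The function $|u_j|^2$ is $\Gamma$-invariant with mean $1$, so $(u_j)$ is bounded in $L^2$ on every ball. By \eqref{eq:eigen} and Lemma \ref{lem:elliptic}(1), it is bounded in $C^{1,1/2}$ on every ball. Hence $(w_j)$ is bounded in $C^1(X)$ and $(\en_j)$ is bounded in $C^{0,1/2}(X)$. By the Arzel\`a--Ascoli theorem, both sequences are relatively compact in $C^0(X)$, and we only have to identify their limits.

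By \eqref{eq:extremal}, and by \eqref{eq:weak} with $\eta=w_j$, we have $\fint|w_j|\to0$. So $w_j\to0$ uniformly.

Next, for $\eta\in C^1(X)$, we test \eqref{eq:eigen} against $\eta u_j$ on $X_j$. This gives
\[
\fint\Big(\en_j\eta+\tfrac12\langle\d w_j,\d\eta\rangle\Big)=\fint(\mu_j-V_j)(1+w_j)\eta~,
\]
which we rewrite as
\begin{equation}\label{eq:key}
\frac12\fint\langle\d w_j,\d\eta\rangle+\fint V_j\eta=\fint\theta_j\eta~,
\qquad\theta_j\defeq\mu_j-\en_j+(\mu_j-V_j)w_j~.
\end{equation}
For a fixed smooth $\eta$, the left-hand side equals $\frac12\fint w_j\Delta\eta+\fint V_j\eta$, which tends to $0$. Since $\mu_j\to\frac14$ and $w_j\to0$, it follows that $\fint(\frac14-\en_j)\eta\to0$. So $\en_j\to\frac14$ uniformly, and consequently
\[
\lim_{j\to\infty}\Vert\theta_j\Vert_{L^\infty}=0~.
\]

\smallskip
\noindent\emph{Step 3: $w_j$ vanishes for $j$ large.}
Combining \eqref{eq:extremal} with \eqref{eq:key} for $\eta=w_j$, we obtain
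\[
\frac12\fint|w_j|\leq\fint V_jw_j=\fint\theta_jw_j-\frac12\fint|\d w_j|^2\leq\Vert\theta_j\Vert_{L^\infty}\fint|w_j|~.
\]
As soon as $\Vert\theta_j\Vert_{L^\infty}<\frac12$, this forces $w_j=0$. Thus $u_j$ takes its values in the unit sphere. Equation \eqref{eq:key} now says that $V_j=\mu_j-\en_j$ almost everywhere, and \eqref{eq:eigen} becomes
\begin{equation}\label{eq:harmonic}
\Delta u_j=\en_ju_j~.
\end{equation}

\smallskip
\noindent\emph{Step 4: smooth convergence.}
Suppose that $(u_j)$ is bounded in $C^{\ell+1,1/2}$ on every ball, as it is for $\ell=0$. By the Leibniz rule and the Cauchy--Schwarz inequality in $\R^{N_j}$, the sequence $(\en_j)$ is bounded in $C^{\ell,1/2}(X)$. By \eqref{eq:harmonic} and Lemma \ref{lem:elliptic}(2), $(u_j)$ is then bounded in $C^{\ell+2,1/2}$ on every ball. By induction, $u_j$ is a smooth harmonic map and $(\en_j)$ is bounded in every $C^\ell(X)$. Since $\en_j\to\frac14$ uniformly, the Arzel\`a--Ascoli theorem gives convergence in $C^\infty(X)$. \qed

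\section{Proof of Main Theorem}

\subsection{A triangle group}

Consider the group generated by the reflections in the sides of a hyperbolic triangle with angles $\frac\pi2$, $\frac\pi3$ and $\frac\pi7$. From now on, $\Gamma$ is its orientation preserving subgroup. It is discrete and cocompact, the Riemann surface $X=\Gamma\backslash\hh$ is $\mathbf P^1$, and the projection from $\hh$ to $X$ is branched over three points. We recall the proof of the following classical fact, which plays the same role in \cite[Section 4.1]{ALRT}.

\begin{lemma}\label{lem:triangle}
Every $\Gamma$-invariant holomorphic quadratic differential on $\hh$ is zero.
\end{lemma}

\begin{proof}
A nonzero one would be the pullback of a nonzero meromorphic quadratic differential $q$ on $\mathbf P^1$. Where the projection reads $z\mapsto z^p$ and $q$ has order $a$, the pullback has order $p(a+2)-2$, which must be nonnegative. So $a\geq-1$ at the three branch values and $a\geq0$ elsewhere. This is impossible, because the orders of $q$ add up to $-4$.
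\end{proof}

\subsection{The minimal surfaces}

Take an exhausting sequence $(X_j)$, given by Lemma \ref{lem:covers}, and let $\rho_j$ and $u_j$ be given by Theorem \ref{thm:harmonic}. There is $j_0$ such that $u_j$ is defined and $\en_j=|\d u_j|^2$ is positive for all $j\geq j_0$. By equivariance, the Hopf differential of the lift of $u_j$ to $\hh$ is $\Gamma$-invariant, so it vanishes by Lemma \ref{lem:triangle}. By Section \ref{sec:harmonic}, $u_j$ is a conformal minimal immersion of the closed surface $X_j$. By \eqref{eq:curvature}, its induced metric and its curvature satisfy
\begin{equation}\label{eq:limit}
\frac{\en_j}2\,\g_\hh\longrightarrow\frac18\,\g_\hh~,\qquad
\frac{\Delta\log\en_j-2}{\en_j}\longrightarrow-8
\end{equation}
in every $C^\ell$ norm. In view of the first limit, these norms may be computed with either the hyperbolic metric or the induced one.

The kernel $K_j$ of $\rho_j$ acts freely on $X_j$. Indeed, suppose that $g\in K_j$ fixes a point $x$. Since $u_j\circ g=u_j$ and $u_j$ is an immersion, $\d_xg$ is the identity, so the isometry $g$ is trivial. Hence $u_j$ descends to a minimal immersion of the closed Riemann surface $K_j\backslash X_j$. The finite group $\rho_j(G_j)\simeq G_j/K_j$ acts on this surface, compatibly with its action on the sphere, and the quotient is $X$.

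It remains to reach every large dimension. For $n\geq\max(j_0,N_{j_0})$, let $j=j(n)$ be the largest integer in $[j_0,n]$ such that $N_j\leq n+1$. Any given $j\geq j_0$ satisfies these conditions for $n$ large, so $j(n)$ tends to infinity. View $\R^{N_j}$ as a subspace of $\R^{n+1}$, and extend $\rho_j$ by the identity on its orthogonal complement. Set
\[
\Sigma_n\defeq K_j\backslash X_j~,\qquad\Gamma_n\defeq\rho_j(G_j)\subset\mathsf O(n+1)~.
\]
The sphere $\bfS^{N_j-1}$ is totally geodesic in $\bfS^n$, so $\Sigma_n$ is a closed minimal surface in $\bfS^n$ with the same induced metric. By \eqref{eq:limit}, $\Vert\kappa_n+8\Vert_{C^\ell}$ tends to $0$ for every $\ell$, and $\Gamma_n\backslash\Sigma_n=X$ for every $n$. This proves the Main Theorem, and the case $\ell=0$ gives the Main Corollary. \qed

\begin{remark}
The exhausting sequence was arbitrary, and the quotients of $\hh$ by torsion free normal subgroups of finite index in $\Gamma$ are the Hurwitz surfaces. So every Hurwitz surface of large enough injectivity radius has a negatively curved conformal minimal immersion in some round sphere.
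\end{remark}

\end{document}
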